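\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cth}{cth}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cL}{\check{\mathcal L}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\st}[3]{{#1}\,{#2}\,{#3}}

\begin{document}

\begin{center}
{\large A Short Proof of the Classification of $\mathcal{PT}$ Invariant\\ Nineteen Vertex Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pimenta and Martins found that the integrable nineteen vertex models with parity-time symmetry and non-null weights form four families. We prove this classification, in both directions, by a calculation that can be checked by hand. Twelve types of components of the Yang-Baxter equation lead to a single formula for the weights, and the four families arise from two binary choices. A raising operator then forces all the other components to vanish, so that no relation with five terms is ever written down. We assume neither a spectral parameter nor a regular point, and we use no known solution.
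\end{abstract}

\centerline{Keywords: Yang-Baxter Equation, Vertex Models, Lattice Integrable Models}

\section{Introduction}

The exact solution of a vertex model usually begins by placing its transfer matrix in a commuting family. Baxter reduced this to a local problem \cite{BA}. The transfer matrices built from two matrices of weights $\mathcal L^{(1)}$ and $\mathcal L^{(2)}$ commute on every lattice if an invertible matrix $R$ satisfies
\begin{equation}\label{ybe}
R_{12}\,\mathcal L^{(1)}_{13}\mathcal L^{(2)}_{23}=\mathcal L^{(2)}_{23}\mathcal L^{(1)}_{13}\,R_{12}.
\end{equation}

With three states per edge, the ice rule allows nineteen weights. Pimenta and Martins \cite{PM} solved Eq.~(\ref{ybe}) for non-null weights with parity-time ($\mathcal{PT}$) symmetry and obtained four families. These are the Zamolodchikov-Fateev model \cite{ZF}, a model attached to $U_q(sl_2)$ at a root of unity \cite{ROOT}, the Izergin-Korepin model \cite{IK}, and a new model, labelled 1A, 1B, 2A and 2B respectively. Their derivation passes through 123 functional relations and more than a dozen invariants. Its last stage, the substitution of each family into the remaining relations with four and five terms, is reported rather than displayed.

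Other classifications of three-state models start from a regular $R$-matrix or from a spin chain \cite{ITA,CFR,FFR,BN}. On that route the Reshetikhin condition is now known to be sufficient for diagonalizable Hamiltonians \cite{SSI}. These works address a different statement, since regularity is not a hypothesis of \cite{PM}. Indeed it fails for certain members of family 2A.

The aim of this paper is a short and complete proof of the classification of \cite{PM}. Two observations account for the saving. First, the relations with three terms express multiplication in an algebra of dimension two. This brings in the spectral parameter at once, and the four families then follow from two identities between hyperbolic functions. Second, all four families intertwine a raising operator, and this makes every relation not already solved a consequence of the solved ones.

We take from \cite{PM} the ordering of the relations by their number of terms, the gauge fixing, and the elimination leading to Eq.~(\ref{nu0}). The use of linear intertwining relations to prove the Yang-Baxter equation is familiar from Jimbo's work \cite{JI}, and its reduction to highest weight vectors from \cite{KE,BY}. The version needed here is proved below in a few lines, and no result of these papers is invoked.

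Section \ref{model} states the problem. Section \ref{secYB} derives the four families and proves that they are solutions. Section \ref{secP} collects the theorem and compares it with the formulas of \cite{PM}, and Section \ref{secC} concludes. The Appendix displays one matrix identity entry by entry.

\section{The nineteen vertex model}\label{model}

Each edge carries a charge $+$, $0$ or $-$. Let $P$ be the permutation of $\mathbb C^3\otimes\mathbb C^3$ and put $\cL=P\mathcal L$. The ice rule says that $\cL$ preserves the total charge, and $\mathcal{PT}$ invariance says that $\cL$ is a symmetric matrix. With the names of \cite{PM} for the weights, its five blocks are
\begin{equation}\label{blocks}
a_+,\qquad
B_+=\begin{pmatrix}\tilde c_+&b_+\\ b_+&c_+\end{pmatrix},\qquad
M=\begin{pmatrix}\tilde h&\tilde d&f\\ \tilde d&g&d\\ f&d&h\end{pmatrix},\qquad
B_-=\begin{pmatrix}\tilde c_-&b_-\\ b_-&c_-\end{pmatrix},\qquad a_-,
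\end{equation}
in the bases $({+}{+})$, $({+}0,\,0{+})$, $({+}{-},\,00,\,{-}{+})$, $(0{-},\,{-}0)$ and $({-}{-})$. As in \cite{PM}, the matrix $\check R=PR$ has the same form, and the weights of all three matrices are non-null complex numbers. After removing the permutations and transposing, Eq.~(\ref{ybe}) becomes $\Y=0$, where
\begin{equation}\label{Y}
\Y=\check R_{12}\,\cL^{(1)}_{23}\cL^{(2)}_{12}-\cL^{(2)}_{23}\cL^{(1)}_{12}\check R_{23}.
\end{equation}

An \emph{integrable family} is an infinite set of such matrices $\cL$ in which every ordered pair of distinct members admits such an $\check R$ with $\Y=0$. This includes the integrable manifolds of \cite{PM}, on which the two sets of weights vary independently. Indeed, if generic pairs of points of an irreducible variety admit an $\check R$, then a sequence of independent generic points is a Zariski dense integrable family. The description we obtain is a closed condition on non-null weights, so it extends to the whole variety.

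Each matrix may be rescaled. One may also apply the gauge transformation that multiplies $c_\pm,d,h$ by $s,s,s^2$ and divides $\tilde c_\pm,\tilde d,\tilde h$ by the same factors. This is conjugation of $\mathcal L$ by $\mathrm{diag}(s,1,s^{-1})$ in the first space. It preserves Eq.~(\ref{ybe}) when $\cL^{(1)}$, $\cL^{(2)}$ and $\check R$ are given the parameters $s_1$, $s_2$ and $s_1/s_2$. We classify integrable families up to these two operations.

\section{The Yang-Baxter equation}\label{secYB}

Weights of $\check R$, $\cL^{(1)}$ and $\cL^{(2)}$ receive the indices $0$, $1$ and $2$. Three substitutions permute the entries of $\Y$ up to sign:
\begin{itemize}
\item the \emph{mirror}, which exchanges the indices $0$ and $2$ and amounts to transposing $\Y$;
\item the \emph{reflection}, which exchanges $c_\pm,d,h$ with $\tilde c_\pm,\tilde d,\tilde h$ and comes from reversing the order of the sites;
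\item the \emph{conjugation}, which exchanges the subscripts $\pm$ and comes from reversing both the sites and the charges.
\end{itemize}
We therefore drop the subscript $\pm$ and use a prime for the opposite sign. Table \ref{tab1} lists the entries that we need, written for the sign $+$. Each is read off from Eqs.~(\ref{blocks},\ref{Y}) by summing over at most three intermediate states on each side and cancelling equal terms. Each is to be understood together with its images under the three substitutions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|r@{$\;=\;$}l|}
\hline
 & row & column & \multicolumn{2}{c|}{relation}\\ \hline
R1 & $\st+0+$ & $\st+0+$ & $\tilde c_0c_1\tilde c_2$ & $c_0\tilde c_1c_2$\\
R2 & $\st00+$ & $\st+00$ & $\tilde d_0d_1\tilde c_2$ & $d_0\tilde d_1c_2$\\ \hline
R3 & $\st0++$ & $\st0++$ & $c_0a_1c_2+b_0c_1b_2$ & $a_0c_1a_2$\\
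R4 & $\st0++$ & $\st+0+$ & $b_0c_1\tilde c_2+c_0a_1b_2$ & $c_0b_1a_2$\\
R5 & $\st-++$ & $\st0+0$ & $d_0b_1c_2+f_0d_1b_2$ & $b_0d_1a_2$\\
R6 & $\st-++$ & $\st+00$ & $f_0d_1\tilde c_2+d_0b_1b_2$ & $d_0f_1a_2$\\
R7 & $\st+-0$ & $\st-0+$ & $f_0b_1c'_2+\tilde d_0d_1b'_2$ & $b_0f_1c'_2$\\ \hline
R8 & $\st0+0$ & $\st00+$ & $b_0d_1\tilde d_2+c_0b_1g_2$ & $c_0g_1b_2+b_0c_1\tilde c_2$\\
R9 & $\st-0+$ & $\st000$ & $b'_0d_1g_2+c'_0b_1d_2$ & $g_0d_1b_2+d_0b'_1c_2$\\
R10 & $\st0+0$ & $\st+-+$ & $b_0d_1\tilde h_2+c_0b_1\tilde d_2$ & $h_0\tilde d_1b_2+d_0b_1\tilde c_2$\\
R11 & $\st00+$ & $\st-++$ & $\tilde d_0h_1f_2+g_0c_1d_2+d_0a_1h_2$ & $a_0d_1c_2$\\
R12 & $\st-++$ & $\st-++$ & $f_0h_1f_2+d_0c_1d_2+h_0a_1h_2$ & $a_0h_1a_2$\\ \hline
\end{tabular}
\caption{Twelve entries of the equation $\Y=0$.}\label{tab1}
\end{table}

To treat trigonometric and rational weights together, let $\delta$ be $1$ or $0$. An \emph{angle} $\la$ is a point $(\ch\la,\sh\la)$ of the conic $\ch^2\la-\delta\sh^2\la=1$. Angles are added by multiplying the expressions $\ch\la+I\sh\la$, where $I^2=\delta$. We write $i\pi$ for the point $(-1,0)$, and put $e^\la=\ch\la+\delta\sh\la$ and $\cth\la=\ch\la/\sh\la$. For $\delta=1$, angles are complex numbers modulo $2\pi i$ and these are the usual functions. For $\delta=0$, an angle is $r$ or $r+i\pi$ with $r\in\mathbb C$; then $\sh\la=\pm r$ and $\ch\la=e^\la=\pm1$. In both cases the addition law gives
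\begin{align}
\sh(\alpha+\beta)&=e^{\alpha}\sh\beta+e^{-\beta}\sh\alpha,\label{id1}\\
\sh(\alpha+\beta)\sh(\alpha+\chi)&=\sh\alpha\,\sh(\alpha+\beta+\chi)+\sh\beta\,\sh\chi.\label{id2}
\end{align}
A \emph{form} is a homogeneous polynomial in $\ch\la$ and $\sh\la$. By the equation of the conic, constants count as quadratic forms.

Throughout Sections \ref{two}--\ref{four} we fix an integrable family.

\subsection{Relations with two terms}\label{two}

By R2 and its conjugate, every member has $\tilde c_+/c_+=\tilde c_-/c_-$. A gauge transformation of each member therefore achieves $\tilde c_\pm=c_\pm$, and R1 gives the same for $\check R$. Now R2 and its mirror say that
\begin{equation}
\Psi=\tilde d/d
\end{equation}
takes the same value on the three matrices. Hence it is a constant of the family.

\subsection{Relations with three terms}\label{three}

Fix a sign and put
\[
(X,Y)=(a/c,\,b/c),\qquad (U,V)=(b/d,\,f/d),\qquad \Delta=(a^2+b^2-c^2)/(ab).
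\]
The pairs R3, R4 and R5, R6 have the same shape,
\[
\alpha_1=\alpha_0X_2-\beta_0Y_2,\qquad \beta_0=\beta_1X_2-\alpha_1Y_2,
\]
with $(\alpha,\beta)=(X,Y)$ and $(U,V)$ respectively. Since $1-Y_2^2=X_2(X_2-\Delta_2Y_2)$, they are equivalent to
\begin{equation}\label{mult}
\alpha_1=\alpha_0X_2-\beta_0Y_2,\qquad \beta_1=\alpha_0Y_2+\beta_0X_2-\Delta_2\beta_0Y_2 .
\end{equation}
For $(\alpha,\beta)=(X,Y)$, comparison with the mirror gives $\Delta_0=\Delta_2$. Call this value $\Delta$. Then Eq.~(\ref{mult}) is the multiplication rule of the algebra $\mathbb C[J]/(J^2+\Delta J+1)$. In terms of $z=X+YJ$ and $w=U+VJ$, relations R3--R6 and their mirrors read
\begin{equation}
z_1=z_0z_2,\qquad w_1=w_0z_2=z_0w_2 .
\end{equation}
The norm $N(\alpha+\beta J)=\alpha^2-\Delta\alpha\beta+\beta^2$ is multiplicative, and $N(z_0)=N(z_2)=1$. So $N(z_1)=1$, that is, $\Delta_1=\Delta$. Thus $\Delta$ and $\theta=w/z$ agree on the three matrices and are constants of the family. Relation R7 becomes
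\begin{equation}\label{R7}
\Psi Y_2'=U_0V_1-V_0U_1=N(\theta)Y_2,
\end{equation}
and in particular $N(\theta)\ne0$.

Choose a non-zero multiple $I$ of $2J+\Delta$ with $I^2=\delta\in\{0,1\}$. Elements of norm one correspond to angles, so we may write
\[
z=\ch\la+I\sh\la,\qquad J=-\ch\ga+IS,\qquad \theta=\frac SD(\ch\eta+I\sh\eta),
\]
with $S=\sh\ga\neq0$ and a constant $D\ne0$. Then $\la_1=\la_0+\la_2$ and
\[
X=\frac{\sh(\la+\ga)}S,\qquad Y=\frac{\sh\la}S,\qquad U=\frac{\sh(\la+\eta+\ga)}D,\qquad V=\frac{\sh(\la+\eta)}D .
\]
Since $b_0\ne0$, the angles of distinct members are distinct modulo $i\pi$. Consequently, \emph{a form that vanishes on the family vanishes identically}. We use this fact freely.

We now match the two signs. The addition law and Eq.~(\ref{R7}) give
\[
V_0^2+V_1^2-2V_0V_1\ch\la_2=D^{-2}\sh^2\la_2=\Psi Y_2Y_2' .
\]
Neither $V$ nor the right side depends on the sign, so $\ch\la'=\ch\la$ for every member. By Eq.~(\ref{R7}) the ratio $\sh\la'/\sh\la$ is constant. The equation of the conic then shows that $\delta'=\delta$, and that the ratio is $\pm1$ if $\delta=1$. After rescaling $I$ for one sign, we have $\la'=\la$. The two expressions for $V$ now force $(\eta',D')=(\eta,D)$, up to the substitution $(\eta,D)\to(\eta+i\pi,-D)$, which does not change $\theta$.

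Put $\xi=\eta+\ga$ and
\[
x=\sh(\la+\ga),\qquad y=\sh\la,\qquad u=\sh(\la+\xi),\qquad v=\sh(\la+\eta),
\]
and normalize each matrix by $d=Dy$. The outcome is
\begin{equation}\label{w1}
a=xu,\quad b=yu,\quad c=\tilde c=Su,\quad f=yv,\quad d=Dy,\quad \tilde d=\Psi Dy,\quad \Psi D^2=SS',
\end{equation}
where the last equality is Eq.~(\ref{R7}). Only $\ga$, and through it $S,\xi,x,u$, depends on the sign. Reading the steps backwards shows that these weights satisfy R1--R7 and all their images whenever $\la_1=\la_0+\la_2$.

\subsection{Relations with four terms}\label{four}

We abbreviate $t=\la+\eta$, $\sigma=\ga_++\ga_-$ and $\kappa=S\sh\xi$. By Eq.~(\ref{id2}),
\begin{equation}\label{af}
a=\kappa+y\sh(t+2\ga),\qquad f=\kappa+u\sh(\la-\ga).
\end{equation}

\subsubsection{The weight $g$}

Dividing R8 by $c_0b_1b_2$ and R9 by $b_0'd_1b_2$ gives
\[
\frac{g_2}{b_2}-\frac{g_1}{b_1}=\frac{Sy_0}{y_1y_2}-\frac{S'y_0}{u_1u_2},\qquad
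\frac{g_2}{b_2}-\frac{g_0}{b_0'}=\frac{Su_1'}{u_0'y_2}-\frac{S'u_1}{y_0u_2}.
\]
Each fraction on the right splits by $\sh(\beta\pm\alpha)/(\sh\alpha\sh\beta)=\cth\alpha\pm\cth\beta$. In terms of
\[
\Gamma=\frac gb-S\cth\la+S'\cth(\la+\xi),
\]
the two relations say $\Gamma_2=\Gamma_1$ and $\Gamma_2=\Gamma_0'$. The mirror of the first says $\Gamma_0=\Gamma_1$. So $\Gamma$ is a single constant for all three matrices and both signs.

With $\mu=\Gamma+\ch\ga_++\ch\ga_-$ this reads $g=\mu b-u\sh(\la-\ga)-y\sh(t+\sigma)$. By Eq.~(\ref{af}),
\begin{equation}\label{g}
g(\la)=\kappa+y\,n(\la),\qquad n(\la)=\mu\sh(t+\ga)-\sh t-\sh(t+\sigma).
\end{equation}
The two signs must give the same quadratic form $g$. Hence neither $\kappa=g(0)$ nor the linear form $n$ depends on the sign.

\subsubsection{The weights $h$ and $\tilde h$}

For each matrix and each sign, define $\nu$ by
\begin{equation}\label{nu}
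h=a+\Psi^{-1}(f-\nu b).
\end{equation}
Use R5 and its mirror to eliminate $d_0b_1c_2$ and $c_0b_1d_2$ from R10. The result is
\begin{equation}\label{nu0}
\nu_0=(a_2+\Psi f_2-\tilde h_2)/b_2 .
\end{equation}
We need only that $\nu_0$ does not depend on $\cL^{(1)}$.

We turn to R11. Put $\bar x=\sh(\ga-\la)$. Three instances of Eq.~(\ref{id2}) are
\[
y_1u_2=u_1y_2+y_0\sh\xi,\qquad x_0\sh\xi=\bar x_2u_1+y_1v_2,\qquad Su_0=\bar x_2u_1+v_1y_2 .
\]
Substituting Eq.~(\ref{nu}) for $h_1$ and using the first of them, R11 becomes
\[
y_0u_1\bigl[x_1(h_2+\Psi f_2)-\nu_1y_1f_2\bigr]=y_0(\kappa a_0-f_1f_2)-Su_1y_2(g_0-a_0).
\]
The product of the other two gives $\kappa a_0-f_1f_2=u_1\bar x_2(Su_0+y_1v_2)$. Therefore
\[
x_1(h_2+\Psi f_2)-\nu_1y_1f_2=\bar x_2(Su_0+y_1v_2)-Sy_2\,\frac{g_0-a_0}{y_0}.
\]
By Eqs.~(\ref{af},\ref{g}), $(g-a)/y=n(\la)-\sh(t+2\ga)$. So for fixed $\la_2$ the right side is a linear form in $\la_1$, hence a combination of $x_1$ and $y_1$. It equals $Sg(-\la_2)$ at $\la_1=0$, and $Sy_2W(\la_2)$ at $\la_1=-\ga$, where
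\[
W(\la)=\sh(t-\ga)-n(-\la-\ga).
\]
Thus R11 is equivalent to
\begin{equation}\label{key}
x_1\bigl[h_2+\Psi f_2-g(-\la_2)\bigr]=y_1y_2\bigl[\nu_1v_2-W(\la_2)\bigr].
\end{equation}

This says that $\nu_1=p+qx_1/y_1$, with $p=W(\la_2)/v_2$ and $q=[h_2+\Psi f_2-g(-\la_2)]/f_2$. As $x/y$ takes infinitely many values on the family, $p$ and $q$ do not depend on the member chosen as $\cL^{(2)}$. Hence $W=pv$ identically, and every member satisfies both
\[
\nu=p+qx/y\qquad\text{and}\qquad h=g(-\la)+(q-\Psi)f .
\]
By Eq.~(\ref{nu}) these are two expressions for $h$ as a quadratic form, so they agree identically. The mirror of Eq.~(\ref{key}) shows that the second holds for $\check R$ as well, and hence so does the first. By Eq.~(\ref{nu0}) we must then have $q=0$. So $\nu$ is a constant for each sign, and
\begin{equation}\label{h}
W=\nu v,\qquad h=g(-\la)-\Psi f,\qquad \tilde h=g(-\la)-\Psi^{-1}f
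\end{equation}
for all three matrices. The last equation follows from the second by reflection.

\subsubsection{The two branches}

The first equation in (\ref{h}), and the second combined with Eqs.~(\ref{af},\ref{nu}), give respectively
\begin{align}
n(-\la)&=\sh(t-2\ga)-\nu\sh(t-\ga),\label{n}\\
-n(-\la)&=\sh(t+2\ga)+(\Psi+\Psi^{-1})\sh t-\Psi^{-1}\nu\sh(t+\ga).\nonumber
\end{align}
Their sum is our first main identity,
\[
(\Psi+\Psi^{-1}+2\ch2\ga)\sh t=\nu\bigl[\sh(t-\ga)+\Psi^{-1}\sh(t+\ga)\bigr].
\]
Taking first $t=0$, we see that it is equivalent to
\begin{equation}\label{branch}
(\Psi-1)\nu=0,\qquad \Psi+\Psi^{-1}+2\ch2\ga=2\nu\ch\ga .
\end{equation}

\emph{Branch 1: $\Psi=1$.} Here $\nu=2\ch\ga$, unless possibly $\ch\ga=0$. In that case $\delta=1$ and $e^{2\ga}=-1$. Mark by $\infty$ the coefficient of $e^{2\la}$ in a weight, so that $a_\infty=-f_\infty\ne0$ and $h_\infty=-\nu b_\infty$. The coefficient of $e^{4\la_0+4\la_2}$ in R12 gives $a_\infty h_\infty^2=(a_\infty^2-f_\infty^2)h_\infty=0$, and so $\nu=0=2\ch\ga$ after all. By Eq.~(\ref{n}), $n(\la)=\sh(\la-\eta)$. We put $\psi=0$.

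\emph{Branch 2: $\Psi\ne1$.} Here $\nu=0$ and $\Psi=-e^{\pm2\ga}$. Changing the signs of $D$ and of all the angles leaves Eq.~(\ref{w1}) intact, so we may assume $\Psi=-e^{2\ga_+}$. By Eq.~(\ref{n}), $n(\la)=\sh(\la+2\ga+i\pi-\eta)$. As this holds for both signs, $2\ga_+=2\ga_-$. We put $\psi=2\ga_\pm+i\pi$.

In both branches $\Psi=e^\psi$ and $n(\la)=\sh(\la+\psi-\eta)$. Equations (\ref{g},\ref{h}) and (\ref{id1}) now give
\begin{equation}\label{w2}
g=\kappa+y\sh(\la+\psi-\eta),\qquad h=\kappa-e^{\la+\eta}\,y\sh\psi,\qquad \tilde h=\kappa-e^{-\la-\eta}\,y\sh\psi .
\end{equation}

\subsubsection{The four families}

It remains to compare this $n$ with the one in Eq.~(\ref{g}). With $\rho=\psi-2\eta$ we obtain the second main identity,
\begin{equation}\label{tri}
\sh(t+\rho)+\sh t+\sh(t+\sigma)=\mu\sh(t+\ga_\pm).
\end{equation}

\emph{Case A: $\ga_+=\ga_-$.} The last two terms on the left add up to $2\ch\ga\,\sh(t+\ga)$. So a suitable $\mu$ exists exactly when $\sh(\rho-\ga)=0$.

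\emph{Case B: $\ga_+\ne\ga_-$.} The two signs are compatible only if $\mu=0$. Then $\sh\rho=-\sh\sigma$ and $\ch\rho=-1-\ch\sigma$, and the equation of the conic gives $\ch\sigma=-1/2$. Hence $\delta=1$, $\sigma=\pm2\pi i/3$ and $\rho=-\sigma$. In Branch 2 we must moreover have $\ga_-=\ga_++i\pi$, so that $\psi=\sigma$. The equation $\rho=-\sigma$ fixes $\eta$ modulo $i\pi$, which is the freedom noted in Section \ref{three}.

The two branches and the two cases give the four rows of Table \ref{tab2}. This proves that there are no other families.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
family & $\delta$ & $\psi$ & $\ga_\pm$ & $\eta$\\ \hline
1A & $0,1$ & $0$ & $\ga_-=\ga_+$ & $\sh(2\eta+\ga_+)=0$\\ \hline
1B & $1$ & $0$ & $\ga_++\ga_-=\pm2\pi i/3$ & $\eta=-\ga_+-\ga_-$\\ \hline
2A & $0,1$ & $2\ga_++i\pi$ & $\ga_-=\ga_+$ & $\sh(2\eta-\ga_+)=0$\\ \hline
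2B & $1$ & $2\ga_++i\pi$ & $\ga_-=\ga_++i\pi,\ \ 2\ga_+=\pm i\pi/3$ & $\eta=2\ga_+$\\ \hline
\end{tabular}
\caption{The parameters of the four families. In each row $\sh\ga_\pm\ne0$.}\label{tab2}
\end{table}

\subsection{The remaining relations}\label{rest}

Conversely, take parameters from Table \ref{tab2} and define $\cL(\la)$ by Eqs.~(\ref{w1},\ref{w2}) with $\Psi=e^\psi$. Put $\check R=\cL(\la_0)$, $\cL^{(1)}=\cL(\la_1)$ and $\cL^{(2)}=\cL(\la_2)$, with $\la_1=\la_0+\la_2$. We show that $\Y=0$. By continuity we may take $\la_0$ and $\la_2$ generic.

Relations R1--R7 hold by Section \ref{three}. In every row $\kappa_+=\kappa_-$ and Eq.~(\ref{tri}) holds for some $\mu$. So $g$ has the form (\ref{g}), and R8 holds. Equations (\ref{n},\ref{branch}) hold with $\nu=2\ch\ga$ in Branch 1 and $\nu=0$ in Branch 2. So both sides of Eq.~(\ref{key}) vanish, and R11 holds. The same is true of all their images, because Eq.~(\ref{branch}) is invariant under $\Psi\to\Psi^{-1}$. We shall deduce every other entry of $\Y$ from these.

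\subsubsection{A raising operator}

In every row $2\rho=\sigma$, and Eq.~(\ref{tri}) at $t=-\ga$ gives $\sh(\rho-\ga)=S-S'$. Define operators on $\mathbb C^3$ by
\[
E|{+}\rangle=0,\qquad E|0\rangle=|{+}\rangle,\qquad E|{-}\rangle=\frac{De^\eta}{S_+}\,|0\rangle,\qquad
K=\mathrm{diag}(e^{\ga_+},e^{\ga_+-\rho},e^{-\ga_-}).
\]
Since $2\rho=\sigma$, the eigenvalues of $K$ form a geometric progression. So $K\otimes K$ depends only on the total charge and commutes with $\cL(\la)$. We claim that
\begin{equation}\label{inter}
\cL(\la)\,\bigl(e^\la E\otimes1+K\otimes E\bigr)=\bigl(E\otimes1+e^\la K\otimes E\bigr)\,\cL(\la).
\end{equation}
As displayed in the Appendix, its entries are the four identities
\begin{align*}
&\text{(E1)}\quad a=e^\la c+e^{-\ga}b, &&\text{(E2)}\quad b=e^{-\ga}f+Se^{\la+\eta}y,\\
&\text{(E3)}\quad h=e^\la c-Se^{\la+\xi-\psi}y, &&\text{(E4)}\quad g=e^\la c+e^{\ga-\rho}b-S'e^{\la+\xi}y,
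\end{align*}
for both signs, and the starred identities obtained by negating all the angles. This negation preserves Table \ref{tab2} and the weights $a,b,c,f,g$, and it exchanges $h$ and $\tilde h$. So it is enough to prove E1--E4.

E1 and E2 are instances of Eq.~(\ref{id1}), and so is $e^\la c=\kappa+Se^{\la+\xi}y$. By the last formula, E3 reduces to $Se^\ga(1-e^{-\psi})=-\sh\psi$. This is true both for $\psi=0$ and for $\psi=2\ga+i\pi$. Likewise E4 reduces to
\[
\sh(\la+\psi-\eta)=e^{\la+\xi}(S-S')+e^{\ga-\rho}\sh(\la+\xi),
\]
which is Eq.~(\ref{id1}) with $\alpha=\la+\xi$ and $\beta=\rho-\ga$. This proves Eq.~(\ref{inter}).

\subsubsection{Descent on the charge}

For non-zero $r_1,r_2,r_3$ let
\[
\E(r_1,r_2,r_3)=r_1\,E\otimes1\otimes1+r_2\,K\otimes E\otimes1+r_3\,K\otimes K\otimes E .
\]
By Eq.~(\ref{inter}), moving $\cL_{j,j+1}(\la)$ from the left of $\E$ to its right exchanges $r_j$ and $r_{j+1}$, provided $r_j/r_{j+1}=e^\la$. Doing this three times in each term of $\Y$ gives
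\[
\Y\,\E(e^{\la_1},e^{\la_0},1)=\E(1,e^{\la_0},e^{\la_1})\,\Y .
\]
The transpose of $\Y$ satisfies the same relation with $\la_2$ in place of $\la_0$. Each $\E$ raises the charge by one. Hence, if the block of $\Y$ of charge $m+1$ vanishes, then every row and every column of the block of charge $m$ is annihilated by some $\E$.

Let $\phi$ be a vector of charge $m$ with $\E\phi=0$. Each basis state $jkl$ gives a linear relation, with non-zero coefficients, among those of the coordinates $\phi_{j-1,k,l}$, $\phi_{j,k-1,l}$, $\phi_{j,k,l-1}$ that exist. Therefore $\phi=0$ as soon as $\phi$ vanishes on the states that begin with $+$, or on the states that end with $+$. For $m=1$ the relations link the three triples
\[
(\st-++,\ \st00+,\ \st0+0),\qquad(\st00+,\ \st+-+,\ \st+00),\qquad(\st0+0,\ \st+00,\ \st++-).
\]
So it also suffices that $\phi$ vanish on $\{\st-++,\ \st0+0,\ \st++-\}$, or on $\{\st00+,\ \st0+0,\ \st+00\}$.

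Suppose that the block of charge $m$ vanishes on one such set of rows and one such set of columns. Then the chosen columns vanish entirely, and consequently every row vanishes. For $m=2,1,0$ we choose the following submatrices. Each entry names the relation of which it is an image, and $0$ marks an entry that vanishes identically.
\[
\begin{array}{c|cc}
 &\st0++&\st+0+\\ \hline
\st++0&0&\text{R4}\\
\st+0+&\text{R4}&\text{R1}
\end{array}
\qquad
\begin{array}{c|ccc}
 &\st00+&\st0+0&\st+00\\ \hline
\st-++&\text{R11}&\text{R5}&\text{R6}\\
\st0+0&\text{R8}&\text{R1}&\text{R8}\\
\st++-&\text{R6}&\text{R5}&\text{R11}
\end{array}
\qquad
\begin{array}{c|cc}
 &\st-0+&\st0-+\\ \hline
\st+0-&0&\text{R7}\\
\st+-0&\text{R7}&\text{R2}
\end{array}
\]
All these relations hold. For $m=3$ the block is $a_0a_1a_2-a_2a_1a_0=0$. For $m=-1$ we need only the entry in row $\st+--$ and column $\st--+$, which is $f_0f_1a_2'-a_2'f_1f_0=0$. For $m<-1$ no state begins with $+$, and there is nothing to check. Descending from $m=3$, we conclude that $\Y=0$.

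\section{Parameterization of the weights}\label{secP}

Written out, the weights (\ref{w1},\ref{w2}) of $\cL(\la)$ are
\begin{equation}\label{final}
\begin{aligned}
a_\pm&=\sh(\la+\ga_\pm)\sh(\la+\eta+\ga_\pm), & f&=\sh\la\,\sh(\la+\eta),\\
b_\pm&=\sh\la\,\sh(\la+\eta+\ga_\pm), & g&=\kappa+\sh\la\,\sh(\la+\psi-\eta),\\
c_\pm&=\tilde c_\pm=\sh\ga_\pm\,\sh(\la+\eta+\ga_\pm),\qquad & h&=\kappa-e^{\la+\eta}\sh\psi\,\sh\la,\\
d&=e^{-\psi}\tilde d=D\sh\la, & \tilde h&=\kappa-e^{-\la-\eta}\sh\psi\,\sh\la,
\end{aligned}
\end{equation}
where $\kappa=\sh\ga_+\sh(\eta+\ga_+)$ and $D^2=e^{-\psi}\sh\ga_+\sh\ga_-$.

Among these weights only $h$ and $\tilde h$ could vanish identically, and only if $\kappa=\sh\psi=0$. By Table \ref{tab2}, $\kappa=0$ occurs only in family 2A with $\sh3\ga_+=0$, and there $\sh\psi\ne0$. These are the non-regular members mentioned in the Introduction. In all other cases $\cL(0)$ is a non-zero multiple of the identity. We have proved the following.

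\begin{theorem}
Up to normalization and gauge, every integrable family of $\mathcal{PT}$ invariant nineteen vertex models consists of matrices $\cL(\la)$ with the weights (\ref{final}), for fixed parameters belonging to one of the four rows of Table \ref{tab2}. The matrix $\check R$ of the pair $\cL(\la_1),\cL(\la_2)$ is $\cL(\la_1-\la_2)$.

Conversely, for all the parameters in Table \ref{tab2} the weights (\ref{final}) are non-null at generic $\la$, and the matrices $\cL(\la_1-\la_2)$, $\cL(\la_1)$, $\cL(\la_2)$ satisfy the Yang-Baxter equation for all $\la_1$ and $\la_2$.
\end{theorem}

To compare with Section 4 of \cite{PM}, divide the weights by $a_+$ and put $\ga=\ga_+$. The invariants of that paper include $\Delta_\pm=2\ch\ga_\pm$ and $\Psi=e^\psi$. With its notation $\bar\ga=i\pi(1-\epsilon_1)/4$ and $\ga_0=i\pi\epsilon_1/3$, the angle $\eta$ is, modulo $i\pi$,
\[
\text{1A: }\ \bar\ga-\frac\ga2,\qquad \text{1B: }\ -\ga_0,\qquad \text{2A: }\ \bar\ga+\frac{\ga+i\pi}2,\qquad \text{2B: }\ 2\ga,
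\]
and $\ga_-=\ga_0-\ga+i\pi$ in family 1B. The sign $\epsilon_2$ of \cite{PM} is the choice between $\Psi$ and $\Psi^{-1}$, which we absorbed by negating the angles. The value $\delta=0$ gives the rational members $\Delta_+=\pm2$ of families 1A and 2A.

\section{Conclusion}\label{secC}

The four $\mathcal{PT}$ invariant families come from two alternatives. The first, $\Psi=1$ or $\Psi=-e^{2\ga}$, follows from Eq.~(\ref{branch}). The second follows from Eq.~(\ref{tri}) and is visible in the operator $K$. In Case A its middle eigenvalue is $\pm1$, while in Case B the ratio of its eigenvalues is a primitive cube root of unity. These are the spectra familiar from the spin one and the nilpotent representations of $U_q(sl_2)$. In this sense the model 2B is related to 1B as the Izergin-Korepin model is related to the Zamolodchikov-Fateev model.

As in \cite{PM}, the theorem concerns families of non-null weights whose $R$-matrix has the same form as $\mathcal L$. Without $\mathcal{PT}$ symmetry there are solutions on curves of higher genus \cite{MA}, and the argument of Section \ref{three} does not apply to them.

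\section*{Appendix: Entries of the intertwining relation}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Put $\varepsilon=De^\eta/S_+$ and $k=e^{\ga_+-\rho}=e^{\rho-\ga_-}$. In the bases of Eq.~(\ref{blocks}), the relation (\ref{inter}) consists of the four block equations
\begin{align}
a_+\begin{pmatrix}e^{\ga_+}&e^\la\end{pmatrix}&=\begin{pmatrix}e^{\la+\ga_+}&1\end{pmatrix}B_+,\label{A1}\\
B_+\begin{pmatrix}\varepsilon e^{\ga_+}&e^\la&0\\0&k&\varepsilon e^\la\end{pmatrix}
&=\begin{pmatrix}\varepsilon e^{\la+\ga_+}&1&0\\0&ke^\la&\varepsilon\end{pmatrix}M,\label{A2}\\
M\begin{pmatrix}e^\la&0\\k\varepsilon&\varepsilon e^\la\\0&e^{-\ga_-}\end{pmatrix}
&=\begin{pmatrix}1&0\\k\varepsilon e^\la&\varepsilon\\0&e^{\la-\ga_-}\end{pmatrix}B_-,\label{A3}\\
B_-\begin{pmatrix}e^\la\\e^{-\ga_-}\end{pmatrix}&=a_-\begin{pmatrix}1\\e^{\la-\ga_-}\end{pmatrix}.\label{A4}
\end{align}
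Equations (\ref{A1}) and (\ref{A4}) are E1 and E1$^*$, with the signs $+$ and $-$ respectively. In the other two, substitute $\rho=\psi-2\eta$ and
\[
d/\varepsilon=S_+e^{-\eta}y,\qquad \tilde d/\varepsilon=S_+e^{\psi-\eta}y,\qquad
\varepsilon d=S_-e^{\eta-\psi}y,\qquad \varepsilon\tilde d=S_-e^{\eta}y .
\]
Up to non-zero factors, the entries of Eq.~(\ref{A2}) and of Eq.~(\ref{A3}) are then
\[
\begin{pmatrix}\text{E3}^*&\text{E4}&\text{E2}^*\\ \text{E2}&\text{E4}^*&\text{E3}\end{pmatrix}
\ \text{with the sign }+,\qquad
\begin{pmatrix}\text{E3}^*&\text{E2}\\ \text{E4}&\text{E4}^*\\ \text{E2}^*&\text{E3}\end{pmatrix}
\ \text{with the sign }-.
\]

\end{document}
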